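# Noncentral Wishart moments by cancelling one covariance at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuriki and Numata expressed every mixed moment of a real or complex noncentral Wishart matrix as a sum over graphs. We prove both formulas by one short induction. Adding a shared Gaussian noise to two of the underlying vectors cancels their covariance, and the resulting change in the moment is a multiple of a smaller moment of the same kind. The proof does not use Wick's formula, cumulants, generating functions or integration by parts. Wick's formula follows as a special case.

## 1. The theorem

Let $V$ be a finite set of even size and $\nu$ a positive integer. For $t=1,\dots,\nu$, let $X_t=(x_{ti})_{i\in V}$ be independent vectors with laws $N(\mu_t,\Sigma)$. The means are arbitrary, and $\Sigma=(\sigma_{ij})$ may be singular. The matrix $(w_{ij})=\sum_t X_tX_t^{\mathsf T}$ has the noncentral Wishart distribution $W(\nu,\Sigma,\Delta)$, where $\Delta=(\delta_{ij})=\sum_t\mu_t\mu_t^{\mathsf T}$.

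We work with the vectors $x_i=(x_{1i},\dots,x_{\nu i})^{\mathsf T}\in\mathbb R^\nu$. The hypothesis says exactly that

$$
(x_i)_{i\in V}\text{ is jointly Gaussian and }\operatorname{Cov}(x_i,x_j)=\sigma_{ij}I_\nu\quad\text{for all }i,j\in V. \tag{H}
$$

In these terms, $w_{ij}=\langle x_i,x_j\rangle$ and $\delta_{ij}=\langle \mathbb Ex_i,\mathbb Ex_j\rangle$.

A *matching* of $V$ is a set of disjoint pairs $ij=\{i,j\}$, possibly empty. It is *perfect* if it covers $V$. For a matching $M$, write $\sigma^M=\prod_{ij\in M}\sigma_{ij}$, and define $w^M$ and $\delta^M$ in the same way. Empty products equal $1$.

Let $P$ be a perfect matching and $M$ any matching. Draw both on $V$ to obtain a multigraph $P\sqcup M$, in which a common edge forms a cycle of length two. Every vertex has degree one or two, so the components are cycles and paths. Define:

- $c(P,M)$, the number of cycles;
- $P/M$, the matching that pairs the two endpoints of each path.

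**Theorem 1** (Kuriki–Numata [1, Theorem 1]). *Under* (H), *for every perfect matching $P$ of $V$,*

$$
\mathbb E\,w^P=\sum_M \nu^{c(P,M)}\,\sigma^M\,\delta^{P/M}, \tag{1}
$$

*where $M$ runs over all matchings of $V$.*

In [1], $V=\{1,\dots,2n\}$ and $w^P=w_{12}w_{34}\cdots w_{2n-1,2n}$. Our $M$, $c(P,M)$ and $P/M$ are called $E$, $\operatorname{len}(G)$ and $\check E$ there. Repeated indices are covered: to compute $\mathbb E[w_{k_1k_2}\cdots w_{k_{2n-1}k_{2n}}]$, apply the theorem to $x_{k_1},\dots,x_{k_{2n}}$, which again satisfy (H). The complex version is Theorem 2 in Section 4.

## 2. Previous proofs and what is new

**Previous proofs.** The simplest earlier proof of (1) that I know is the original one [1]. It has two stages.

1. It invokes the noncentral Isserlis–Wick formula, which gives every moment of a Gaussian vector as a sum over matchings.
2. It expands $w^P$ into $\nu^n$ monomials and applies that formula to each. It then exchanges the sums, factors the sum over sample indices along the components of $P\sqcup M$, and evaluates the factors for paths and cycles of arbitrary length.

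For the complex case, [1] derives a complex Wick formula and repeats the second stage.

Wick's formula itself goes back to Isserlis [2]. It is usually proved with the moment generating function, or by Gaussian integration by parts and induction (see [3, §2.1]). A recent short proof of the centred case uses the invariant theory of the orthogonal group [4].

Numata and Kuriki [5] present the moment formulas as generating functions of matchings. Letac and Massam [6] and Di Nardo [7] obtain noncentral moments in trace form from the Wishart Laplace transform. The central case of (1) appears in Takemura's book, as credited in [1], and in Graczyk, Letac and Massam [8]. Matsumoto [9] reproves it using $\alpha$-hafnians. Also in the central case, Gaunt and Ouimet [10] derive a moment recursion from a second-order Stein identity.

**What is new.** The formulas are known, and the contribution is the proof. We add noise to cancel one covariance and induct on the number of correlated pairs. This replaces both stages above, and it needs only two facts about Gaussian vectors:

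- A linear image of independent Gaussian vectors is Gaussian.
- Uncorrelated jointly Gaussian vectors are independent.

The second fact holds because a Gaussian law is determined by its mean and covariance, which the notation $N(\mu,\Sigma)$ already presupposes.

| | Proof in [1] | Proof here |
|---|---|---|
| Gaussian moments needed as input | all orders | orders one and two |
| Sums over sample indices | an $n$-fold sum, factored over components | only the two identities (2) below |
| Graph calculation | paths and cycles of every length | one edge |
| Complex case | a second Wick formula and a second calculation | the same induction, with one extra case that gives zero |
| Wick's formula | a prerequisite | the case $\nu=1$ |

If Wick's formula is taken for granted, the second stage of [1] can also be written briefly. The gain is that the whole proof below is a single induction, comparable in size to the usual proof of the first stage alone.

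**Credit for related ideas.** Recursion (3) below is a finite-difference counterpart of the Plackett–Price identity $\partial\,\mathbb Ef/\partial\sigma_{ij}=\mathbb E\,\partial_i\partial_jf$ for $i\ne j$ [11, 12]. The rule that joined edges fuse, while a closed loop gives a factor $\nu$, is Brauer's [13]. It also appears in [9, Proposition 1] and in the "routings" of Jones and Potechin [14]. Splitting matchings according to whether they contain a given edge is the standard recursion for matching polynomials. None of these results is assumed below. To my knowledge, the noise-cancellation proof has not appeared before.

## 3. Proof of Theorem 1

Call a pair $ij$ with $i\neq j$ *correlated* if $\sigma_{ij}\ne0$. We induct on the number of correlated pairs, for all $V$, all $P$ and all families satisfying (H) at once.

If there is no correlated pair, the $x_i$ are independent, so $\mathbb E\,w^P=\delta^P$. On the right of (1), only $M=\varnothing$ contributes, and it gives $\delta^P$. This includes the case $V=\varnothing$.

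**Cancel one covariance.** Otherwise, fix a correlated pair $ij$. Take $g\sim N(0,I_\nu)$ independent of the family $x$, and put

$$
x_i'=x_i-\sigma_{ij}\,g,\qquad x_j'=x_j+g,\qquad x_k'=x_k\quad(k\ne i,j).
$$

The family $x'$ satisfies (H) and has the same means as $x$. Its off-diagonal covariances are also the same, except that $\sigma'_{ij}=\sigma_{ij}-\sigma_{ij}=0$. Two diagonal entries of $\Sigma$ increase, but no diagonal entry occurs on the right of (1). Write $w'_{kl}=\langle x'_k,x'_l\rangle$.

**Find the change in the moment.** Each vector occurs exactly once in $w^P$. Hence $w^P=F(x_i,x_j)$, where $F$ is a bilinear form whose coefficients depend only on the other $x_k$. Let $\mathbb E_g$ denote the average over $g$ with $x$ fixed. Since $\mathbb Eg=0$,

$$
\mathbb E_g\,(w')^P=\mathbb E_g\,F(x_i-\sigma_{ij}g,\;x_j+g)=w^P-\sigma_{ij}\,\mathbb E_g\,F(g,g).
$$

Since $\mathbb E\,gg^{\mathsf T}=I_\nu$, for fixed vectors $u,v$ we have

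$$
\mathbb E\langle g,g\rangle=\nu,\qquad \mathbb E\bigl[\langle u,g\rangle\langle g,v\rangle\bigr]=\langle u,v\rangle. \tag{2}
$$

Therefore $\mathbb E_gF(g,g)=\lambda\,w^Q$, where the number $\lambda$ and the perfect matching $Q$ of $V\setminus\{i,j\}$ are as follows.

- **(a)** If $ij\in P$, then $\lambda=\nu$, and $Q$ is $P$ with $ij$ removed.
- **(b)** Otherwise $P$ contains two distinct edges $aj$ and $ib$. Then $\lambda=1$, and $Q$ is $P$ with these two edges replaced by $ab$.

Averaging over $x$ gives

$$
\mathbb E\,w^P=\mathbb E\,(w')^P+\sigma_{ij}\,\lambda\;\mathbb E\,w^Q. \tag{3}
$$

**Apply the induction hypothesis.** Both $x'$ and $(x_k)_{k\ne i,j}$ have fewer correlated pairs than $x$, so (1) applies to both expectations on the right of (3).

Because $\sigma'_{ij}=0$, the first term of (3) is the part of the sum (1) with $ij\notin M$.

The matchings containing $ij$ are the sets $M=N\cup\{ij\}$, where $N$ is a matching of $V\setminus\{i,j\}$. In case (a), $P\sqcup M$ is $Q\sqcup N$ with one extra two-cycle. In case (b), it is $Q\sqcup N$ with the edge $ab$ of $Q$ subdivided into $a-j-i-b$. In both cases,

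$$
\nu^{c(P,M)}=\lambda\,\nu^{c(Q,N)},\qquad \sigma^M=\sigma_{ij}\,\sigma^N,\qquad P/M=Q/N.
$$

So the second term of (3) is the part of the sum (1) with $ij\in M$. Adding the two parts proves (1). ∎

## 4. The complex case

Now let $x_i\in\mathbb C^\nu$ and $\langle u,v\rangle=\sum_tu_t\overline{v_t}$. Put $y_i=x_i-\mathbb Ex_i$. Replace (H) by the hypothesis that all real and imaginary parts are jointly Gaussian, with

$$
\mathbb E\,y_iy_j^{*}=\sigma_{ij}I_\nu,\qquad \mathbb E\,y_iy_j^{\mathsf T}=0\qquad\text{for all }i,j\in V. \tag{HC}
$$

As before, set $w_{ij}=\langle x_i,x_j\rangle$ and $\delta_{ij}=\langle\mathbb Ex_i,\mathbb Ex_j\rangle$. Then $(w_{ij})$ is a general complex noncentral Wishart matrix, with law $CW(\nu,\Sigma,\Delta)$ in the notation of [1].

Split $V$ into two sides $A$ and $B$. Call a matching *bipartite* if each of its edges joins $A$ to $B$. In the products $w^P$, $\sigma^M$ and $\delta^{P/M}$, write the index from $A$ first. If $P$ and $M$ are bipartite, so is $P/M$: each path begins and ends with an edge of $P$, and so has odd length.

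**Theorem 2** (Kuriki–Numata [1, Theorem 5]). *Under* (HC), *formula* (1) *holds for every bipartite perfect matching $P$, with $M$ running over all bipartite matchings.*

To recover the directed graphs of [1], take $A=\{1,\dots,n\}$, $B=\{\bar1,\dots,\bar n\}$ and $P=\{1\bar1,\dots,n\bar n\}$. Draw an arc $k\to l$ for each edge $k\bar l\in M$. This identifies bipartite matchings with partial injections of $\{1,\dots,n\}$. Cycles of $P\sqcup M$ become directed cycles. Paths become directed chains, and a chain from $k$ to $l$ has weight $\delta_{l\bar k}$, as in [1].

*Proof.* Use the induction of Section 3. If $\sigma_{ij}=0$, then (HC) shows that the real and imaginary parts of $x_i$ are uncorrelated with those of $x_j$. So the base case is unchanged.

In the inductive step, take $g$ to be standard complex Gaussian, so that $\mathbb Eg=0$, $\mathbb E\,gg^*=I_\nu$ and $\mathbb E\,gg^{\mathsf T}=0$. Define $x'$ as before. It satisfies (HC), and the only off-diagonal change is $\sigma'_{ij}=\sigma'_{ji}=0$.

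If $i$ and $j$ lie on opposite sides, name them so that $i\in A$ and $j\in B$. Then $F$ is linear in its first argument and conjugate-linear in its second. The expansion of $\mathbb E_g(w')^P$ and the identities (2) hold as written, and $Q$ is bipartite. The rest of the step is unchanged.

If $i$ and $j$ lie on the same side, then $F(g,g)$ is a quadratic form in $g$ alone or in $\bar g$ alone, so its mean is zero. The terms of degree one in $g,\bar g$ also have mean zero. Thus $\mathbb E\,w^P=\mathbb E\,(w')^P$. No bipartite matching contains $ij$, so the right side of (1) is also the same for $x$ and $x'$. The induction hypothesis for $x'$ finishes the proof. ∎

## 5. An example and two consequences

**Example.** For $P=\{12\}$, recursion (3) reads $\mathbb Ew_{12}=\delta_{12}+\nu\sigma_{12}$. For $P=\{12,34\}$ in the real case, cancel the covariances in the order $13,14,23,24,12,34$. Each cancellation contributes one summand, and the independent family left at the end contributes the last:

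$$
\begin{aligned}
\mathbb E[w_{12}w_{34}]={}&\sigma_{13}(\delta_{24}+\nu\sigma_{24})+\sigma_{14}(\delta_{23}+\nu\sigma_{23})+\sigma_{23}\delta_{14}+\sigma_{24}\delta_{13}\\
&+\nu\sigma_{12}(\delta_{34}+\nu\sigma_{34})+\nu\sigma_{34}\delta_{12}+\delta_{12}\delta_{34}.
\end{aligned}
$$

The ten monomials correspond to the ten matchings of a four-element set.

**Wick's formula.** Take $\nu=1$ in Theorem 1 and write $m_k=\mathbb Ex_k$. Then $\delta_{ab}=m_am_b$, and the endpoints of the paths are exactly the vertices not covered by $M$. Hence

$$
\mathbb E\prod_{k\in V}x_k=\sum_M\sigma^M\prod_{k\text{ not covered by }M}m_k.
$$

For an odd number of factors, append the constant $1$. Thus the lemma from which [1] starts is a consequence of the argument above.

**Non-integer degrees of freedom.** In [1], $\nu$ is a positive integer. The standard polynomial argument extends (1) to every real $\nu$ for which the Wishart law exists. Fix positive semidefinite $p\times p$ matrices $\Sigma$ and $\Delta$. The law is specified by the moment generating function

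$$
\det(I-2\Theta\Sigma)^{-\nu/2}\exp\operatorname{tr}\bigl((I-2\Theta\Sigma)^{-1}\Theta\Delta\bigr)
$$

for symmetric $\Theta$ near $0$, which agrees with the Gaussian construction when that construction applies (see [1, §1]). Each derivative at $\Theta=0$ is a polynomial in $\nu$, and so is the right side of (1). For every integer $\nu\ge p$, the matrix $\Delta$ is the Gram matrix of $p$ vectors in $\mathbb R^\nu$, so Theorem 1 shows that the two polynomials agree at $\nu$. They are therefore identical.
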